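\documentclass[12pt]{report}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\D{\mathbb D}
\newcommand\p{\partial}
\newcommand\ve{\varepsilon}
\newcommand\la{\lambda}
\newcommand\sm{\setminus}

\begin{document}

\title{On almost complex structures\\ that are Kobayashi hyperbolic outside a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every almost complex structure on a closed connected manifold of real dimension at least six is homotopic to one whose Kobayashi--Royden pseudonorm is positive outside a prescribed ball. All entire pseudoholomorphic curves of the new structure lie in this ball. Thus hyperbolicity modulo a ball meets no topological obstruction. In particular it occurs on $S^6$, and on $\C P^n$ and $T^{2n}$ for $n\ge3$, in the standard homotopy classes.
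\end{abstract}

\tableofcontents

\chapter*{Introduction}
\addcontentsline{toc}{chapter}{Introduction}

The invariant pseudodistance $d_M$ of Kobayashi (\cite{K1}) and its infinitesimal form $F_M$, due to Royden (\cite{Ro}), were carried over to almost complex manifolds in \cite{KO,Kr1}. In \cite{Kr1} Kruglikov showed that $d_M$ is still the integral of $F_M$. One then wants to know where these invariants can be positive, and how far the answer is dictated by the topology of $(M,J)$; cf.~\cite{K2}.

Hyperbolicity is easy to destroy, since a pseudoholomorphic torus fits into any ball (\cite{Kr2}). It is much harder to create, and for tame structures there are obstructions. If $J$ is tamed by the standard form on $\C P^n$, then any two points lie on a rational curve (\cite{Gr1}). Every structure tamed by the standard form on $T^{2n}$ has an entire curve (\cite{Ba}); this was extended to further symplectic manifolds in \cite{Ca,LYY}. We know of no earlier almost complex structure on $\C P^n$ or $S^6$ for which $d_M$ has been shown not to vanish identically.

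Our goal is the following $h$-principle (Theorem~\ref{main}). {\it Let $M$ be closed and connected, $\dim M=2n\ge6$, and let $B\subset M$ be an open ball. Every almost complex structure on $M$ is homotopic to one for which $F_M(v)\ge c|v|$ over $M\sm B$, with $c>0$.} We do not remove the exceptional ball, and we do not treat dimension four.

Hyperbolicity is certified by linear isoperimetric inequalities. This idea goes back to Ahlfors; see \cite{Du1} for disks and \cite{LYY} for curves of genus zero. The inequalities come from a surface of genus two, as in Gromov's K\"ahler hyperbolicity (\cite{Gr2}). They are spread over $M$ by the Liouville cobordisms of Eliashberg and Murphy (\cite{EM}). The main work is to fit such a source of hyperbolicity into $\R^{2n}$, where there is neither fundamental group nor cohomology to support it.

\chapter{Isoperimetric pseudometrics and basic properties}

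Manifolds and almost complex structures are smooth. Recall that $F_M(v)$ is the infimum of $1/r$ over pseudoholomorphic maps $u:\D\to M$ with $u_*(0)1=rv$, $r>0$.

A {\it pseudometric\/} is a continuous field $h$ of nonnegative $J$-invariant quadratic forms. We write $U(h)$ for the open set where it is positive definite. In inequalities a 2-form $\Omega$ stands for the quadratic form $\Omega(v,Jv)$. For a 1-form $\zeta$, possibly vector valued, we put $|\zeta|^2(v)=|\zeta(v)|^2+|\zeta(Jv)|^2$. Also $d^c\varphi=-d\varphi\circ J$.

A {\it planar curve\/} is a pseudoholomorphic map $u$ defined near a compact region $S\subset\C$ with piecewise smooth boundary. The region may have any number of components and holes. We omit $u$ from the notation, so $\int_Sh=\int_Sh(u_x)\,dx\,dy$ is the area and $\int_{\p S}\sqrt h$ is the length of the boundary. Constants never depend on the curve.

\begin{dfn}
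A compactly supported pseudometric $h$ is {\it isoperimetric\/} if there is a constant $C_h$ such that every planar curve satisfies
$$\int_Sh\le C_h\int_{\p S}\sqrt h .$$
\end{dfn}

\begin{prop}\label{kob}
If $h$ is isoperimetric, then over each compact subset of $U(h)$ we have $F_M(v)\ge c|v|$ for some $c>0$.
\end{prop}

\begin{proof}
Let $u:\D\to M$ be nonconstant, with $x=u(0)$ in the compact set. Let $A(r)$ be the $h$-area of $\D_r$ and $L(r)$ the $h$-length of its boundary. Then $A^2\le C_h^2L^2\le2\pi C_h^2\,rA'$, so $A(r)\le2\pi C_h^2/\log(1/r)$. Moreover $L(s)^2\le2\pi A(r)/\log2$ for some $s\in[r/2,r]$. Thus $A(s)$ and $L(s)$ are as small as we wish, for a value of $r$ independent of $u$.

Fix a small $\rho$ such that $h$ is uniformly positive on the balls $B(x,2\rho)$. By the monotonicity lemma (\cite{Si}), if $y\in u(\D_s)\cap B(x,\rho)$ and $u(\p\D_s)$ misses $B(y,\rho/4)$, then $A(s)\ge c\rho^2$. For small $r$ this is impossible. Taking $y=x$, we see that the short loop $u(\p\D_s)$ lies in $B(x,\rho/2)$. Then $u(\D_s)$ has no point $y$ at distance $3\rho/4$ from $x$, so it lies in $B(x,\rho)$. The Schwarz lemma for small balls (\cite{Gr1,Si}) now bounds $|du(0)|$.
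\end{proof}

Call an open embedding of almost complex manifolds {\it formally holomorphic\/} if the pulled back structure is homotopic to the given one.

\begin{prop}\label{basic}
Let $h$ be isoperimetric on a manifold $P$ without boundary.

{\rm(i)} If $P$ is an open almost complex submanifold of $M$, then $h$, extended by zero, is isoperimetric on $M$. If $P\subset M$ is only formally holomorphic, the same holds after a homotopy of the structure of $M$ with compact support in $P$.

{\rm(ii)} Let $\la$ be a compactly supported 1-form with $C\,d\la\ge|\la|^2$ outside a compact subset of $U(h)$. For large $C_1$ the form $q=d\la+C_1h$ satisfies $q\ge h+|\la|^2/C$ and is isoperimetric.

{\rm(iii)} Let $O$ be a Riemann surface, let $P\times O$ with the product structure be open in $M$, and let $\chi\ge0$ be a smooth function with compact support in $O$. Then planar curves in $M$ satisfy
$$\int_S\chi^2h\le C\int_S|d\chi|^2+C\int_{\p S}\chi^2\sqrt h,$$
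where $C$ depends only on $C_h$.
\end{prop}

\begin{proof}
(i) Cut the curve along a transverse hypersurface of $P$ enclosing the support of $h$. The new boundary has zero length. For the second assertion, cut off the homotopy outside a neighborhood of the support.

(ii) The inequality follows by compactness, and then Stokes' formula applies.

(iii) Cut as in (i), apply the isoperimetric inequality to the projection of $S\cap\{\chi^2\ge c\}$ to $P$, and integrate in $c$. The coarea formula gives
$$\int_S\chi^2h\le C_h\int_{\p S}\chi^2\sqrt h+2C_h\int_S\chi|d\chi|\sqrt h.$$
It remains to use the Cauchy--Schwarz inequality.
\end{proof}

From now on $\Sigma$ is a closed surface of genus two with a hyperbolic metric and area form $\sigma$.

\begin{prop}\label{planar}
Let $S\subset\C$ be a compact region, $\chi\ge0$ a smooth function on it, and $f$ a smooth map to $\Sigma$ defined near the support of $\chi$. Then
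$$\Big|\int_S\chi f^*\sigma\Big|\le C\int_S|d\chi||df|+C\int_{\p S}\chi|df|,$$
where $C$ depends only on $\Sigma$.
\end{prop}

\begin{proof}
By the coarea formula we may assume that $\chi=1$ and that $S$ is connected. Let $L$ be the length of $f(\p S)$. A contractible loop in $\Sigma$ bounds a disk whose algebraic area is at most its length. Fill all contractible boundary loops in this way. The number $m$ of remaining loops is at most $L$ divided by the systole. If $m=0$ we have a sphere and the integral vanishes. Otherwise $m\ge2$, and we triangulate by $3m-4$ triangles with one vertex on each boundary loop. Replacing these loops by geodesic loops changes the integral by at most $2L$. After straightening, each triangle contributes less than $\pi$.
\end{proof}

Call a smooth function $g(s)$ {\it truncating\/} if, for some $s_0$, it vanishes for $s\le s_0$, has $g'>0$ for $s>s_0$, and satisfies $g^2\le Cg'$ near $s_0$. An example is $e^{-1/(s-s_0)}$.

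We fix some data on $\Sigma$. Let $a_1,b_1,a_2,b_2$ be the standard simple closed curves. Let $I\times S^1\ni(p,\theta)$ denote either of two disjoint annuli around $a_1,a_2$. Let $\Delta$ be a small closed disk away from all these, and $\Sigma^\circ$ the complement of its center. Choose a 2-form $\omega\ge0$ that vanishes exactly on $\Delta$, has $\int\omega=\int\sigma$, and equals $dp\wedge d\theta$ on the annuli. Near $\Delta$ we require $\omega=d(g(s)d\vartheta)$, where $e^{s+i\vartheta}$ is a holomorphic coordinate and $g$ is truncating. Choose $f_\Sigma:\Sigma\to\Sigma$ homotopic to the identity, constant near $\Delta$, and depending only on $\theta$ on each annulus. Then
\begin{equation}\label{base}
\omega=f_\Sigma^*\sigma+d\beta_\Sigma,\qquad |df_\Sigma|^2+|\beta_\Sigma|^2\le C\omega.
\end{equation}
Here we have corrected $\beta_\Sigma$ by an exact form so that it equals $g\,d\vartheta$ near $\Delta$ and $(p+\mathrm{const})\,d\theta$ on each annulus. By Proposition~\ref{planar}, $\omega$ is isoperimetric on $\Sigma^\circ$.

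\chapter{Removal of tori}

We show that a suitably corrugated torus can be deleted from the support of an isoperimetric pseudometric. By Proposition~\ref{basic}(i) the manifold may then be changed at will near this torus.

\begin{prop}\label{torus}
Let $\dim M=2n\ge6$, let $h$ be isoperimetric, and let $K\subset U(h)$ be an embedded 2-torus with $c_1(M)[K]=0$. Then $K$ can be moved by a $C^0$-small isotopy to a totally real torus $K'$ with the following property. For every neighborhood of $K'$ there is an isoperimetric pseudometric which equals $h$ outside this neighborhood and vanishes near $K'$.
\end{prop}

We start with a flat model. On $(\C/2\pi\Z)^2\times\C^{n-2}$ use coordinates $z=x+iy$ and $w$, and put $\rho=|y|^2+|w|^2$, $U_R=\{\rho\le R^2\}$. For a set $V$ let $e(V)$ be the Euclidean metric multiplied by the indicator function of $V$. Call a function {\it even\/} if it is invariant under complex conjugation.

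\begin{lem}
For every $\eta>0$ there are a smooth real function $f(x)$, numbers $\ve,R>0$, and a smooth even function $\varphi$ supported in $U_R$ such that
$$dd^c\varphi\ge e(V)-\frac{\eta\ve}R\,e(U_R).$$
Here $V\subset U_R$ is the tubular neighborhood of radius $\ve$ of the torus $\{y=0,\ w=(f(x),0,\dots,0)\}$.
\end{lem}

\begin{proof}
Take a small $\kappa>0$ and then a large integer $\nu$. Put
$$f=\cos x_1+\nu^{-1}\cos\nu x_2,\quad \ve=\nu^{-3/2},\quad g_1=w_1-\cos z_1,\quad g_2=g_1-\nu^{-1}\cos\nu z_2 .$$
On $V$ we have $|w|\le3$, $|g_1|\le C/\nu$ and $|g_2|\le C\ve$. So the even plurisubharmonic function
$$\psi_0=\log(1+|w|^2)+\nu^{-2}\log(1+\nu^2|g_1|^2)+\ve^2\log(1+\ve^{-2}|g_2|^2)$$
satisfies on $V$
$$dd^c\psi_0\ge c\,(|dw|^2+|dg_1|^2+|dg_2|^2)\ge c'(|dw|^2+\sin^2x_1\,|dz_1|^2+\sin^2\nu x_2\,|dz_2|^2).$$
Since $\ve^2\nu=\nu^{-2}$, we have $0\le\psi_0\le C\nu^{-2}|y|+C_\nu\log(2+\rho)$ everywhere.

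The subsets $\{|y_1|\le\ve,\ |\sin x_1|\le\kappa\}$ and $\{|y_2|\le\ve,\ |\sin\nu x_2|\le\kappa\}$ of the cylinder have area at most $C\kappa\ve$. Majorize their indicator functions by smooth, even, compactly supported functions of integral at most $C\kappa\ve$, and convolve with $\log|\sin(z/2)|$. We get even subharmonic functions $\psi_j(z_j)$, $j=1,2$, whose Laplacians are at least one on these sets, and $|\psi_j|\le C\kappa\ve|y_j|+C_{\kappa,\nu}$.

Hence a fixed multiple $\psi$ of $\kappa^{-2}\psi_0+\psi_1+\psi_2$ satisfies $dd^c\psi\ge e(V)$. For large $R$ we have on $U_R$
$$|\psi|\le m:=C(\kappa^{-2}\nu^{-1/2}+\kappa)\,\ve R .$$
Let $\chi$ be a standard cutoff function of $\rho/R^2$, supported in $U_R$ and equal to one on $U_{R/2}\supset V$. Put $\varphi=3m\chi^2e^{\psi/m}$; this is a form of the Chern--Levine--Nirenberg argument (\cite{CLN}). In $dd^c\varphi$ the term with $|d\psi|^2$ absorbs the mixed term, so
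$$dd^c\varphi\ge\chi^2dd^c\psi-CmR^{-2}e(U_R).$$
The constants $C$ are absolute, so $CmR^{-2}\le\eta\ve/R$ for suitable $\kappa$ and $\nu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{torus}]
A generic surface in dimension at least six is totally real, so assume that $K$ is. The complex bundle $TM|_K/(TK\otimes\C)$ has $c_1=0$ and is therefore trivial. So we can use the coordinates of the model near $K=\{\rho=0\}$, with $J$ standard at the points of $\Pi=\{y=0,\ \mathrm{Im}\,w=0\}$. For every even function $\varphi$ the form $d^c\varphi$ then vanishes on $T\Pi$.

Let $m_t$ be $t\sqrt{\rho+t^2}$ multiplied by a fixed cutoff function of $\rho$ with support in $U(h)$. The function $\sqrt{\rho+t^2}$ is convex and has bounded gradient. Its Hessian is $O((\rho+t^2)^{-1/2})$, while $J$ differs from the standard structure by $O(\sqrt\rho)$. Hence for small $t$
\begin{equation}\label{mono}
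e(U_{2t})\le C\,dd^cm_t+C^2t\,h .
\end{equation}
(This is the usual monotonicity near a totally real submanifold; cf.~\cite{Du2}.)

Let $\eta$ be small. Apply the Lemma and rescale the model by a factor $r$, where $1/r$ is a large integer. Let $K'\subset\Pi$ be the rescaled torus, $V_r$ its $\ve r$-neighborhood, and $\varphi_r=r^2\varphi(\cdot/r)$. Replacing the standard structure by $J$ changes $dd^c\varphi_r$ by $O(r)\,e(U_{Rr})$. Combining this with (\ref{mono}) for $t=Rr$, we find for small $r$
\begin{equation}\label{thin}
e(V_r)\le d\la+C\eta\,\ve r\,h ,
\end{equation}
where $\la$ is $d^c$ of an even function supported in $U(h)$, and $C$ does not depend on $\eta$. Fix such an $r$. Since $\la|_{TK'}=0$, we may subtract an exact form so that $\la$ vanishes at the points of $K'$.

Define $\rho'$, $U'_t$, $m'_t$ for $K'$ as was done for $K$. Below, constants $C'$ may depend on all the choices made so far, but not on $t$. Let $t\ll\ve r$ and $\tau\in[t/2,t]$. Consider a planar curve lying in the complement of $\{\rho'<\tau^2\}$. Let $A$ be its $h$-area, and $L$ the $h$-length of the part of its boundary that is not on $\{\rho'=\tau^2\}$. The part on $\{\rho'=\tau^2\}$ contributes nonpositively to $\int_{\p S}d^cm'_t$. So (\ref{mono}) for $K'$ gives
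$$\int_Se(U'_{2t})\le C't\,(A+L).$$
Multiply $\la$ by a cutoff function of $\rho'/t^2$ that is zero on $U'_t$ and one outside $U'_{2t}$. As $\la=O(t)$ on $U'_{2t}$, this changes $d\la$ by at most $C'e(U'_{2t})$. For small $t$, (\ref{thin}) and Stokes' formula therefore give
$$\int_Se(V_r)\le2C\eta\,\ve r\,A+C'L .$$
By the coarea formula there is a regular value $\ell\in[\ve r/2,\ve r]$ of the distance to $K'$ whose level curve in $S$ has length at most $C\eta A+C'L$. Apply the isoperimetric inequality for $h$ to the part of $S$ outside this level. We obtain $A\le C\eta A+C'L$, with $C$ still independent of $\eta$. If $\eta$ was chosen small enough, then $A\le C'L$.

Finally, given any planar curve, apply this to its part outside $\{\rho'<\tau^2\}$ and average over $\tau\in[t/2,t]$. The result is $\int_S\chi h\le C'\int_{\p S}\chi\sqrt h$, where $\chi$ is continuous, $0\le\chi\le1$, $\chi=0$ on $U'_{t/2}$, and $\chi=1$ outside $U'_t$. So $\chi h$ is isoperimetric.
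\end{proof}

\chapter{Overtwisted ends and a four-dimensional block}

We use two known $h$-principles. Contact structures are cooriented.

\medskip\noindent
{\bf(A)} (\cite{El}, \cite[Theorem 1.1]{BEM}.) {\it An almost contact structure on a connected manifold which is contact near a closed proper subset is homotopic, relative to this subset, to an overtwisted contact structure.}

\medskip\noindent
{\bf(B)} (\cite[Theorem 1.1]{EM}, with sutured cobordisms allowed as in \cite[\S2.1]{EM}.) {\it Let $W$ be a compact connected cobordism of even dimension at least four. The parts $\p_-W$, $\p_+W$ of its boundary are nonempty and may meet along a corner. Let $\la$ be a Liouville form near $\p W$ whose Liouville field points inward along $\p_-W$ and outward along $\p_+W$. Let $J$ be an almost complex structure on $W$ tamed by $d\la$ near $\p W$. Suppose that a component of $\p_-W$ is overtwisted, and if $\dim W=4$, also a component of $\p_+W$. Then $W$ has a Liouville cobordism form $\la'$ which equals $\la$ near $\p_+W$, induces the given contact structure on $\p_-W$, and lies in the homotopy class of $J$ relative to the boundary.}

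\medskip
The contact {\it form\/} on $\p_-W$ is not prescribed, but it can be decreased at will, away from the corner, by attaching a piece of the symplectization. A corner will occur only in Step~3 of the next chapter.

On $\R\times Y$ with a contact form $\alpha$, an almost complex structure is {\it cylindrical\/} if it sends $\p_s$ to the Reeb field and restricts to a fixed $d\alpha$-compatible structure on $\ker\alpha$. Then
\begin{equation}\label{cyl}
d(g(s)\alpha)=g'\,|ds|^2+g\,d\alpha,\qquad |g\alpha|^2=g^2|ds|^2 .
\end{equation}

\begin{prop}\label{fill}
Let $W$ be a compact connected domain in $(M,J)$, $\dim M\ge4$. Let $\la$ be a Liouville form near $\p W\ne\emptyset$ with $d\la>0$ and with outward Liouville field. If $\dim M=4$, assume that $\p W$ is overtwisted. Let $b$ be a closed ball in the interior of $W$. After a homotopy of $J$ inside $W$, the form $\la$ extends to $W$ so that $d\la>0$ on $W\sm b$ and $C\,d\la\ge|\la|^2$ on $W$.
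\end{prop}

\begin{proof}
By (A) we homotope $J$ so that it induces an overtwisted contact structure on $\p b$. Apply (B) to the closure of $W\sm b$. Identify the punctured ball with $(-\infty,0]\times\p b$ and continue $\la$ as $e^s\alpha$. Take a tame structure that is cylindrical on this end. Below some level $s_1$ replace $e^s$ by a truncating function, and use (\ref{cyl}). Now $\la=0$ near the center of $b$. Outside a small ball about the center the new structure is homotopic to the old one, and we extend this homotopy over that ball.
\end{proof}

The truncation may be done at any depth, with a function of the form $e^{s_1}g(s-s_1)$. The constant $C$ is then independent of the depth.

\begin{prop}\label{neck}
Consider $[a,a']\times Y$, $a>0$, with the form $\Omega=d(\tau\alpha)$, where $\tau$ is the first coordinate and $Y$ is closed. Let $\zeta$ be a vector valued 1-form on $Y$ that vanishes on the Reeb field. Let $\chi(\tau)$ be zero near $a$ and one near $a'$. For every $\eta>0$ there is a compatible structure with $|d\chi||\zeta|\le\eta\,\Omega$. It is cylindrical in a suitable coordinate $s(\tau)$, and $ds=d\log\tau$ near the ends.
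\end{prop}

\begin{proof}
If $ds=\ell(\tau)\,d\tau$, then (\ref{cyl}) reads $\Omega=\ell\,|d\tau|^2+\tau\,d\alpha$. We have $|\zeta|^2\le C\,d\alpha$ and $|d\chi|\le C|d\tau|$. Hence $|d\chi||\zeta|\le C\ell^{-1/2}\Omega$. Take $\ell$ large on the support of $d\chi$.
\end{proof}

By an {\it $SU$-structure\/} we mean an almost complex structure with a trivialization of its canonical bundle. In dimensions four and six this amounts, up to homotopy, to a spin structure together with a nowhere zero positive spinor. The bundle of positive spinors has real rank four and eight respectively. In dimension six the homotopy class of any almost complex structure is determined by its spin$^c$ structure, since $SO(6)/U(3)=\C P^3$. So it is determined by the orientation and $c_1$ if $H^2(\cdot\,;\Z)$ has no torsion.

The next construction is close to those of \cite{EH,GK}. The additional point is the choice of the Reeb flow on the boundary.

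\begin{prop}\label{block}
There is a compact 4-manifold $Q$ with connected boundary, an $SU$-structure, and an isoperimetric pseudometric $h_Q$ on its interior, such that:

{\rm(i)} on a collar $[0,l]\times\p Q$ of the boundary $\{0\}\times\p Q$ the structure is cylindrical for an overtwisted contact form $\alpha$, and $h_Q$ is positive outside a smaller collar;

{\rm(ii)} $Q$ embeds, with its spin structure, in $\#_k\,S^2\times S^2$ for some $k$.
\end{prop}

\begin{proof}
Let $\mathcal L$ be the line bundle on $\Sigma\times\Sigma$ dual to $3[\Sigma\times\mathrm{pt}]+3[\mathrm{pt}\times\Sigma]$, and $\mathcal S$ its circle bundle. Represent this class by a map from a surface $D$ of genus ten: take the connected sum of connected triple covers of the two factors and add two trivial handles. The pullback of $\mathcal L$ has degree $18=-\chi(D)$. Let $E=\{r\le1/2\}$ be its disk bundle with the symplectic form $d((r^2-1)\vartheta)$, where $\vartheta$ is a connection form of positive curvature. Then $\p E$ is concave and $c_1(E)=0$.

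Perform contact $(+1)$-surgery on a Legendrian unknot with $tb=-3$, $rot=0$ in a Darboux ball of $\p E$. The result is overtwisted, because the knot is stabilized. Legendrian surgery on a push-off restores $\p E$, and $c_1$ of the resulting Weinstein cobordism vanishes on its new two-dimensional class because $rot=0$; see \cite{DGS,OS}. Attach this cobordism to $E$. We get $E'$ with concave overtwisted boundary and $c_1=0$. Fix an $SU$-structure on it.

Smoothly, $E'$ is $E$ with a 2-handle attached along a contractible loop. So the natural map $\p E\to\mathcal S$ extends over $E'\sm E$. The class of $\p E$ in $H_3(\mathcal S)$ is zero by the Gysin sequence, since $D$ is dual to $c_1(\mathcal L)$. As $\Omega_3^{\rm Spin}(\mathcal S)\otimes\mathbb Q=H_3(\mathcal S;\mathbb Q)$, some number $m\ge1$ of copies of $\p E'$ bound a connected spin manifold $W$ over $\mathcal S$. Let $G$ be the closed spin manifold formed by $W$ and $m$ copies of $E'$. It has a map $f:G\to\Sigma\times\Sigma$, and $f^*\mathcal L$ has a section vanishing exactly along the copies of $D$.

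The map $\pi_1W\to\pi_1G$ is onto. Choose a wedge of circles $\Gamma\subset W$ generating $\pi_1G$, and let $Q$ be the complement in $G$ of an open regular neighborhood of $\Gamma$. Surgery on these circles with spin framings embeds $Q$ in a simply connected closed spin manifold $G'$. By Wall's theorem (\cite{Wa}), $G'\#\overline{G'}$ becomes a connected sum of copies of $S^2\times S^2$ after adding enough such copies. This proves (ii).

The $SU$-structure extends over $Q$, since no relative 4-cells are needed. The projection $\p Q\to\Gamma$ is the Pontryagin--Thom map of the belt spheres of the circles. Add a trivial handle to each sphere to get disjoint tori $T_j$ with collars $T_j\times(-1,1)\ni(x,y,t)$. After a homotopy, $f$ is independent of the normal variable near $\p Q$, depends only on $t$ on these collars, and is constant outside them. On the collars the complex tangencies of $\p Q$ have zero Euler class, so they are homotopic to $\ker(dx\pm t\,dy)$. By (A) this form extends to an overtwisted contact form $\alpha$ on $\p Q$ in the right homotopy class. On the collars its Reeb field is $\p_x$. Hence $df$ vanishes on the Reeb field everywhere on $\p Q$.

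Apply (B) to $W\cap Q$. We obtain a symplectic form $\Omega$ on $Q$ with a concave end $d(\tau\alpha)$. Off the copies of $D$ it has a primitive, which equals $(r^2-1)\vartheta$ near them. So $[\Omega]=2\pi f^*c_1(\mathcal L)$, that is
$$\Omega=c\,f^*(\sigma\oplus\sigma)+d\beta$$
for a constant $c$. The classes dual to the $T_j$ span $H^1(\p Q;\R)$. So we may assume that on the end $\beta=\tau\alpha+\gamma$, where $\gamma$ is a sum of forms $\gamma_j(t)\,dt$ supported in the collars. Thus $\gamma$ also vanishes on the Reeb field. Note that $f^*(\sigma\oplus\sigma)=0$ on the end.

Choose a compatible structure, using Proposition~\ref{neck} with $\zeta=(df,\gamma)$ on a piece of the end. Extend $\chi$ by one above this piece and by zero below it. Further down truncate $\tau\alpha$ to $g\alpha$. Call the resulting nonnegative form $h_Q$. Let $\beta'$ be $g\alpha+\chi\gamma$ on the end and $\beta$ elsewhere. Then
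$$h_Q=c\,\chi f^*(\sigma\oplus\sigma)+d\beta'-d\chi\wedge\gamma,\qquad \chi|df|+|\beta'|\le C\sqrt{h_Q}.$$
Proposition~\ref{planar} gives $\int_Sh_Q\le C_0\eta\int_Sh_Q+C\int_{\p S}\sqrt{h_Q}$, where $C_0$ is independent of $\eta$. Take $\eta=1/(2C_0)$.
\end{proof}

\chapter{Existence theorem in dimension six}

\begin{thm}\label{six}
There is an almost complex 6-manifold which embeds formally holomorphically in $\C^3$ and carries an isoperimetric pseudometric $h$ with $U(h)\ne\emptyset$.
\end{thm}

The idea is as follows. If $Z$ is a closed almost complex 4-manifold containing $Q$, then $Z\times\Sigma^\circ$ has such a pseudometric, by Proposition~\ref{basic}(iii). It does not embed in $\R^6$, because cycles over $a_i$ intersect cycles over $b_i$. We therefore cut the fiber along $a_i$. For this we put two copies of $Q$ into $Z$, so that one of them keeps the fiber hyperbolic while the other is being cut. Two tori then carry the remaining obstruction.

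\begin{proof}
{\it Step 1. The fiber.} Put
$$Z_-=\#_k\,S^2\times S^2,\qquad Z_+=Z_-\,\#\,\big(\#_{2k+1}\,S^1\times S^3\big),\qquad Z=Z_+\#Z_- .$$
Write $Z=Z_+^\circ\cup(S^3\times[0,1])\cup Z_-^\circ$, where the compact piece $Z_\pm^\circ$ contains a copy $(Q_\pm,h_\pm)$ of $(Q,h_Q)$ in its interior. Let $b$ be a small ball in the connecting cylinder. The spin manifold $Z$ has zero signature and zero Euler characteristic, so its positive spinor bundle has zero Euler number. Since $Z\sm(Q_+\cup Q_-)$ is connected, the $SU$-structures of $Q_\pm$ extend to $Z$.

Apply Proposition~\ref{fill} to the complements of $Q_+\cup Q_-$, of $Q_+$ and of $Q_-$. We get structures $J_0,J_+,J_-$ and forms $\la_0,\la_+,\la_-$. Each form continues as $e^s\alpha$ into the collars of the blocks that were left untouched. Cut it off there, inside $U(h_\pm)$. By Proposition~\ref{basic}(ii), for suitable $C_1,C_2$ the forms
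$$q_0=d\la_0+C_1(h_++h_-),\qquad q_\pm=d\la_\pm+C_1h_\pm$$
are positive outside $b$ and satisfy $|\la_j|^2\le C_2q_j$ with respect to $J_j$. The constants do not depend on the depth of truncation in $b$, which will be fixed in Step~3. There is a path of $SU$-structures $J_t$, $t\in[-1,1]$, from $J_-$ through $J_0$ to $J_+$, which is constant on $Q_+$ for $t\ge0$ and constant on $Q_-$ for $t\le0$.

\medskip
{\it Step 2. The product.} In the interval $I$ choose strictly nested closed intervals $I_\pm\subset I'_\pm\subset I''_\pm$ with centers $p_\pm$, and a point $p_0$, so that $I''_+<p_0<I''_-$. We use them in both annuli. Choose smooth functions on $\Sigma$ as follows.
\begin{itemize}
\item The function $t$, with $|t|\le1$, is supported inside the annuli $I''_\pm\times S^1$. On them $\pm t\ge0$, and $t=\pm1$ on $I'_\pm\times S^1$.
\item The function $\chi_\pm$, with values in $[0,1]$, equals one on $I''_\pm\times S^1$. It vanishes exactly on $I''_\mp\times S^1$ and on a disk slightly larger than $\Delta$.
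\item The function $\psi_\pm$, with values in $[0,1]$, is supported inside $I'_\pm\times S^1$ and equals one near $I_\pm\times S^1$. We put $\psi_0=\chi_+\chi_-$.
\end{itemize}
Give $Z\times\Sigma^\circ$ the direct sum of $J_t$ and the complex structure of $\Sigma$. With $j$ running over $0,+,-$, put
$$\beta=\Lambda\beta_\Sigma+\delta\sum_j\psi_j^2\la_j,\qquad\Theta=\Lambda f_\Sigma^*\sigma+d\beta,\qquad h=\Theta+\chi_+^2h_++\chi_-^2h_- .$$
We have $2\psi_j\,d\psi_j\wedge\la_j\ge-\frac12\psi_j^2q_j-2C_2|d\psi_j|^2$, and all the cutoff functions are supported where $\omega>0$. So for $\delta=1/(8C_1)$ and large $\Lambda$
\begin{equation}\label{low}
h\ge\tfrac34\big(\Lambda\omega+\chi_+^2h_++\chi_-^2h_-\big)+\tfrac\delta2\sum_j\psi_j^2q_j .
\end{equation}
We also take $\Lambda$ so large that
\begin{equation}\label{cut}
C\big(|d\chi_+|^2+|d\chi_-|^2\big)\le\tfrac14\Lambda\omega,
\end{equation}
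where $C$ is the constant of Proposition~\ref{basic}(iii) for $h_Q$.

\medskip
{\it Step 3. Cutting the fiber.} Let $T_\pm\subset Z\times I$ be the product of $Z_\mp^\circ$ with a small interval around $p_\pm$. In both annuli replace $T_\pm\times S^1$ by $\p T_\pm\times D^2$. Call the resulting manifold $N$. We extend $J$ and $h$ over these four modifications. It suffices to describe one of them, with the sign $+$.

Let $X$ be the closure of $(Z\sm(Q_+\cup b))\times I_+\times S^1$. Near $X$ we have
$$h=\Theta=d\la,\qquad \la=\delta\la_++\Lambda(p-p_+)\,d\theta,\qquad\beta=\la+c\,d\theta$$
for a constant $c$. The Liouville field of $\la$ points inward along $\p_-X=\p b\times I_+\times S^1$ and outward along the other faces. After rounding the corners between those faces, $X$ is a sutured cobordism. Let $X'$ be $X$ with $T_+\times S^1$ replaced by $\p T_+\times D^2$. Trivialize $T\Sigma^\circ$ so that $a_1,a_2$ get the bounding spin structure. Then the spin structure near $\p X$ extends over $X'$. So does the $SU$-structure, since the spinor bundle has rank eight.

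We now find a hypersurface around the glued-in piece. The manifold $\p T_\pm$ is the double of $Z_\mp^\circ$, so it is a connected sum of copies of $S^2\times S^2$ and $S^1\times S^3$. Thus $\p T_+=\p(H\times D^2)$, where $H$ is a three-dimensional handlebody with some balls removed. The double $\hat H$ of $H$ embeds in the interior of $H\times D^2$, with trivial normal bundle, so as to contain a spine. The complement of a thin regular neighborhood of the spine is $\p T_+\times[0,1]$. Hence the hypersurface $\hat H\times S^1$, which bounds a tube around $\hat H$, separates the two ends of $\p T_+\times[0,1]$. Place it in an exterior collar of $T_+$ and multiply by the $\theta$-circle. We get a hypersurface
$$Y=\hat H\times S^1_\mu\times S^1_\theta\subset X' .$$
It splits $X'$ into two connected parts: $X_{\rm in}\supset\p T_+\times D^2$, and $X_{\rm out}$, on which $\theta$ is defined.

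Let $\alpha_H$ be a contact form with $c_1=0$ on $\hat H$. As $\hat H$ is a connected sum of copies of $S^1\times S^2$, the group $H^2(\hat H\times S^1;\Z)$ has no torsion. So near $\{\theta=0\}$ the almost contact structure of $Y$, cooriented towards $X_{\rm out}$, is homotopic to the contact structure of
$$\pm d\mu+e^\theta\alpha_H ,$$
the sign being fixed by the orientation. By (A) this form extends to an overtwisted contact form $\alpha_Y$ in the right homotopy class. Near $\{\theta=0\}$ its Reeb field is $\pm\p_\mu$. Homotope $\theta$, relative to a neighborhood of $\p X$, to a map $\tilde\theta:X_{\rm out}\to S^1$ which near $Y$ is a function of $\theta$ that is constant outside a small neighborhood of $\{\theta=0\}$. Then $d\tilde\theta$ vanishes on the Reeb field of $\alpha_Y$.

Apply (B) to $X_{\rm out}$, with negative boundary $\p_-X\sqcup Y$. We may assume that the new form $\la'$ ends at $Y$ with a collar $\tau\alpha_Y$. We may also assume that on $\p_-X$ it induces $e^\phi\la$, where $\phi\le0$ and $\phi=0$ near the corner. Before truncation, the backward Liouville flow of $\la$ from $\p_-X$ exists for all time in the product of the punctured ball $b$ with the annulus. So we can discard the region between $\p_-X$ and the graph of $\phi$ and glue along this graph. This does not change the diffeomorphism type. Now fix the depth of truncation in $b$ below all four discarded regions.

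Choose a compatible structure on $X_{\rm out}$ that extends the given one, using Proposition~\ref{neck} with $\zeta=d\tilde\theta$ on the collar at $Y$. Extend $\la'$ and the structure over $X_{\rm in}$ by Proposition~\ref{fill}. Put $h=\Theta=d\la'$ on $X'$; this form is positive outside one ball in $X_{\rm in}$. The resulting structure on $N$ has $c_1=0$.

Let us check that $h$ is isoperimetric. Let $\chi$ be the function of Proposition~\ref{neck} on the four collars, extended by zero on the pieces $X_{\rm in}$ and by one elsewhere. Define $f=f_\Sigma(\tilde\theta)$ on $X_{\rm out}$ and $\beta'=\la'+c\chi\,d\tilde\theta$ on $X'$. Outside the pieces $X'$ put $f=f_\Sigma$ and $\beta'=\beta$. Since $f^*\sigma=0$ on $X_{\rm out}$,
$$\Theta=\Lambda\chi f^*\sigma+d\beta'-c\,d\chi\wedge d\tilde\theta .$$
By (\ref{base}), (\ref{low}) and Proposition~\ref{fill}, the quantities $\chi|df|$, $|\beta'|$ and $\chi_\pm\sqrt{h_\pm}$ are at most $C\sqrt h$. The supports of $\chi_\pm^2h_\pm$ were not modified, and the structure near them is a product. So Propositions~\ref{planar} and~\ref{basic}(iii) give
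$$\int_Sh\le C_0\int_S|d\chi||d\tilde\theta|+C\int_S\big(|d\chi_+|^2+|d\chi_-|^2\big)+C'\int_{\p S}\sqrt h .$$
Here $C_0$ does not depend on the number $\eta$ in Proposition~\ref{neck}. Take $\eta=1/(3C_0)$. Then the first term is at most $\frac13\int_Sh$. By (\ref{low}) and (\ref{cut}) so is the second. Hence $h$ is isoperimetric on $N$.

\medskip
{\it Step 4. The topology of $N$.} Let $\gamma\subset Z\sm b$ be an arc from $U(h_+)$ to $U(h_-)$ that crosses the connecting cylinder along a segment $\mathrm{pt}\times[0,1]$. Let $\gamma'$ be a parallel copy. Let $\xi:Z\to I$ be equal to $p_+$ on $Z_-^\circ$, equal to $p_-$ on $Z_+^\circ$, and monotone across the cylinder. The graph of $\xi$ over the segment of $\gamma$ is an arc from $T_+$ to $T_-$. In the $i$-th annulus multiply this arc by $S^1$ and cap it with two disks $\mathrm{pt}\times D^2$. This gives a sphere $S_i\subset N$.

We also lift $b_i$ to a loop $\ell_i\subset N$. In the annulus it runs in $U(h_+)$ for $p\le p_0$, follows $\gamma'$ at the level $p_0$, and runs in $U(h_-)$ for $p\ge p_0$. Outside the annulus it returns along $\gamma'$.

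The union $T$ of $T_+$, $T_-$ and a thin neighborhood of the arc is a thickening of the graph of $\xi$ over $Z^\circ=Z_+^\circ\,\natural\,Z_-^\circ$, and $Z^\circ$ is the complement of a ball $D^4$ in $Z$. Surgery on $S_1,S_2$ turns $N$ into the manifold $N'$ obtained from $Z\times\Sigma^\circ$ by replacing each $T\times S^1$ by $\p T\times D^2$. Straighten $T$ to $Z^\circ\times[-1,1]$. The pieces $Z^\circ\times\{\pm1\}\times D^2$ cap the two sides of the cut along $a_i$, except for two balls $D^4\times D^2$. The boundaries of these balls are joined by
$$(D^4\times S^1\cup S^3\times D^2)\times[-1,1]=S^5\times[-1,1].$$
Cutting $\Sigma^\circ$ along $a_1,a_2$ and capping gives $\R^2$. So $N'$ is $Z\times\R^2$ with two tubes $S^5\times[-1,1]$ attached. The loop $\ell_i$ crosses the graph of $\xi$ once, so it passes once through the $i$-th tube and misses the other. By cancellation of handles, {\it surgery on $S_1,S_2,\ell_1,\ell_2$ turns $N$ into $Z\times\R^2$}, for any framings of the loops. This manifold embeds in $\R^6$, since $Z$ embeds in $\R^5$.

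The loops $\ell_i$ lie in $U(h)$, and the spheres can be homotoped into $U(h)$. Indeed, inside the rectangle $\gamma\times I$, slit along $T_\pm$, the arc is homotopic to the following path. Go at the level $p_+$ to $U(h_+)$, then up to $p_0$, then along $\gamma$ to $U(h_-)$, then up to $p_-$, and then back along $\gamma$ to $T_-$. In dimension six, homotopic links of circles and 2-spheres are isotopic. So we may assume that $S_i\subset U(h)$.

Let $K_i\subset U(h)$ be the ambient connected sum of $S_i$ with the boundary of a thin solid torus $\ell_i\times D^2$. We take $K_1,K_2$ disjoint. Perform the surgery on $\ell_i$ along a longitude of this thin torus, with the first vector of the framing tangent to $K_i$. It turns $K_i$ into a sphere, and it does not affect the complement of a tubular neighborhood of $K_i$. The thin torus becomes a sphere inside $D^2\times S^4$, where it is contractible. So the new sphere is homotopic, and hence isotopic, to $S_i$. It follows that $N\sm(K_1\cup K_2)$ embeds in $Z\times\R^2\subset\R^6$. We choose the embedding to preserve orientation.

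Finally, $H_1(N\sm(K_1\cup K_2))=H_1(N')$ is free, so $H^2$ has no torsion. Since $c_1=0$, the embedding is formally holomorphic. Apply Proposition~\ref{torus} to $K_1$ and then to $K_2$. This gives the required pseudometric on $N\sm(K'_1\cup K'_2)$.
\end{proof}

\chapter{Hyperbolicity outside a ball}

\begin{dfn}
A {\it model of dimension $2n$\/} is a closed connected almost complex manifold $N^{2n}$ with an isoperimetric pseudometric $h$ and an embedded 2-torus $K\subset U(h)$, such that $c_1(N)[K]=0$ and $N\sm K$ embeds formally holomorphically in $\C^n$.
\end{dfn}

\begin{prop}\label{glue}
Suppose that a model of dimension $2n\ge6$ exists. Let $M^{2n}$ be closed and connected, and let $B\subset M$ be an open ball. Then every almost complex structure on $M$ is homotopic to one that has an isoperimetric pseudometric positive on $M\sm B$.
\end{prop}

\begin{proof}
Take $K'$ from Proposition~\ref{torus}. It is totally real, so the squared distance $\rho$ to $K'$ has $dd^c\rho>0$ on a tube $\{\rho\le r\}\subset U(h)$. Choose an isoperimetric $h'$ that is positive on $\{r/2\le\rho\le r\}$ and zero on some smaller tube $\{\rho\le2r'\}$. Let $P$ be the complement of $\{\rho<r'\}$ in $N$. Let $\la$ be $d^c\rho$, cut off in $\{r/2<\rho<r\}$. Near $\p P$ its Liouville field $v$ satisfies $d\rho(v)=d\la(v,Jv)>0$, so it points into $P$.

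Embed $P$ in $B$ and homotope the structure of $M$ so that it agrees with that of $N$ near $P$. Since $\p P$ is connected, so is the closure $W$ of $M\sm P$. Apply Proposition~\ref{fill} to $W$, with a ball $b\subset B\sm P$. By Proposition~\ref{basic}(i) and (ii), $d\la+C_1h'$ is isoperimetric for large $C_1$. It is positive on $W\sm b\supset M\sm B$.
\end{proof}

\begin{prop}\label{models}
Models exist in all dimensions $2n\ge6$.
\end{prop}

\begin{proof}
For $n=3$ transplant the pseudometric of Theorem~\ref{six} to $S^6$ by Proposition~\ref{basic}(i), and take any torus $K\subset U(h)$. Its complement lies in the contractible manifold $S^6\sm\mathrm{pt}=\R^6$, so this embedding is formally holomorphic.

Let $n\ge4$ and argue by induction. By Proposition~\ref{glue}, the Hopf manifold $Z=S^1\times S^{2n-3}$ has, after a homotopy of its structure, an isoperimetric $h_Z$ that is positive outside a small ball. Choose distinct points $x_0,\dots,x_4$ with $S^1\times\{x_j\}\subset U(h_Z)$. Let $\Sigma_0\subset\Sigma^\circ$ be the complement of an open disk slightly smaller than $\Delta$. It is a disk with four 1-handles. Let $c_1,\dots,c_4$ be simple closed curves in $\Sigma\sm\Delta$, each running once over its own handle and missing the others. Let $c_0\subset\Sigma\sm\Delta$ be a small circle. Take $\chi\ge0$ with compact support in $\Sigma\sm\Delta$ and positive on these five curves. By (\ref{base}), Proposition~\ref{planar} and Proposition~\ref{basic}(iii), the form $\Lambda\omega+\chi^2h_Z$ is isoperimetric on $Z\times\Sigma^\circ$ for large $\Lambda$. It is positive on the disjoint tori $K_j=S^1\times\{x_j\}\times c_j$, and the first Chern class of $Z\times\Sigma^\circ$ vanishes. Remove $K_1,\dots,K_4$ from its support by Proposition~\ref{torus}.

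The boundary of the complex manifold $D^{2n-2}\times\Sigma_0$ contains $S^{2n-3}\times\Sigma_0$. Attach 2-handles along $\{x_j\}\times c_j$, $j=1,\dots,4$. They cancel the 1-handles, and we get a ball $D^{2n}$. The almost complex structure extends over the handles, since $SO(2n)/U(n)$ is simply connected. Its restriction to the boundary defines an $S^1$-invariant structure on $N=S^1\times S^{2n-1}$. By construction, the interior of $Z\times\Sigma_0$, with the four tori removed, embeds formally holomorphically in $N$. Transplant the pseudometric to $N$ by Proposition~\ref{basic}(i) and take $K=K_0$.

The complement of $K$ lies in $S^1\times\R^{2n-1}$. This manifold embeds in $\R^{2n}$, and all almost complex structures on it with a given orientation are homotopic. So we have a model.
\end{proof}

\begin{thm}\label{main}
Let $M$ be a closed connected manifold of dimension $2n\ge6$ with a Riemannian metric, and let $B\subset M$ be an open ball. Every almost complex structure on $M$ is homotopic to a smooth structure $J$ with the following properties.

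{\rm(i)} There is $c>0$ such that $F_M(v)\ge c|v|$ for all $v$ tangent to $M$ at points of $M\sm B$.

{\rm(ii)} $d_M(p,q)>0$ whenever $p\notin B$ and $q\ne p$.

{\rm(iii)} Every nonconstant pseudoholomorphic map $\C\to M$ has its image in $B$.
\end{thm}

\begin{proof}
Propositions~\ref{models}, \ref{glue} and~\ref{kob} give (i), even over a neighborhood of $M\sm B$. Then (ii) follows because $d_M$ is the integral of $F_M$ (\cite[Theorem 1]{Kr1}). Finally (iii) follows from (ii), since $d_M$ vanishes on the image of $\C$.
\end{proof}

In particular all pseudoholomorphic spheres and tori of $(M,J)$ lie in $B$ and are contractible. On $\C P^n$ no rational curve represents a nonzero class, and on $T^{2n}$ every entire curve has a bounded lift to $\R^{2n}$. The first of these statements is the opposite of what happens in Gromov's theorem. The second is the opposite of what happens in Bangert's, where the entire curves have unbounded lifts. Yet $J$ can be taken in the standard homotopy class.

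There is also a local statement, with no assumption on the surrounding manifold.

\begin{thm}
Let $(M,J)$ be any almost complex manifold of dimension $2n\ge6$, for instance $\C^n$, and let $B\subset M$ be an open ball. After a homotopy of $J$ with compact support in $B$, there is a nonempty open set over which $F_M(v)\ge c|v|$ with $c>0$. No nonconstant entire curve meets this set.
\end{thm}

\begin{proof}
Apply Proposition~\ref{torus} to a model, embed $N\sm K'$ in $B$, and use Propositions~\ref{basic}(i) and~\ref{kob}.
\end{proof}

Our argument gives no control inside the overtwisted ends or over the disk $\Delta$, and this is why the ball $B$ remains. Can it be removed? In particular, does $S^6$ carry a Kobayashi hyperbolic almost complex structure?

\end{document}
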